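\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\arb}{\mathrm{Arb}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\mon}{\mathrm{Mon}}
\newcommand{\loc}{\mathrm{Loc}}
\newcommand{\slow}{\mathrm{Slow}}
\newcommand{\msb}{\mathrm{MSB}_0}
\newcommand{\mir}{\mathrm{Mir}}
\newcommand{\add}{\mathrm{Add}}
\newcommand{\mul}{\mathrm{Mul}}
\newcommand{\high}{\mathsf{high}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbm}{\mathbb{M}}
\newcommand{\calN}{\mathcal{N}}
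\newcommand{\calL}{\mathcal{L}}

\title{The Edge of the Crane Beach:\\
  A Dichotomy Above Finite-Degree Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A logic over words has the Crane Beach Property (CBP) when every language
  with a neutral letter that it defines is regular.  Cadilhac and Paperman
  proved the strong form of the CBP for $\FO[\leq,\fin]$, first-order logic
  with the order and the finite-degree predicates.  It is shown here that the
  strong CBP holds for \emph{every} extension of $\FO[\leq,\fin]$ by numerical
  predicates, unless that extension is all of $\FO[\arb]$.  Predicates that
  depend on the input length give new logics of this kind.  Any other predicate
  is either definable in $\FO[\leq,\fin]$ or raises it to $\FO[\arb]$, which
  answers a question of the same authors.  Finally, the conjecture that a logic
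  has the CBP if and only if it cannot count beyond a constant is proved for
  the logics containing $\FO[\leq,\fin]$, and is refuted in general, in both
  directions.
\end{abstract}

\section{Introduction}

The theorem of Ajtai~\cite{ajtai} and of Furst, Saxe, and Sipser~\cite{fss}
that \textsc{Parity} lies outside $\mathrm{AC}^0$ is also a statement about
logic: \textsc{Parity} is not definable in $\FO[\arb]$, first-order logic with
all numerical predicates.  This language has a \emph{neutral letter}, one whose
insertion or deletion never affects membership.  Such a letter can push the
other letters to arbitrary positions, which suggests that the order is the only
numerical predicate of any use.  This was the Crane Beach Conjecture of
Lautemann and Th\'erien.  Barrington et al.~\cite{bilst} refuted it, and what
remains is a question:
\begin{center}
  \emph{For which sets $\calN$ of predicates does $\FO[\leq,\calN]$ define\\
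  the same neutral letter languages as $\FO[\leq]$?}
\end{center}
Such logics are said to have the strong Crane Beach Property.

Positive answers are known for addition and for the class $\mon$ of monadic
predicates~\cite{bilst}, for a certain second linear order~\cite{ss}, and, with
more general quantifiers, again for addition~\cite{ks}.  Cadilhac and
Paperman~\cite{cp} proved the Property for the class $\fin$ of finite-degree
predicates, and noted that their proof extends to $\FO[\leq,\mon,\fin]$.  They
also showed that one further predicate, $\msb$, takes $\FO[\leq,\fin]$ to
$\FO[\arb]$.  They asked how much room is left in between.

In this paper, we extend their theorem as far as it can be extended by
numerical predicates.  Our main result (Theorem~\ref{thm:main}) is that for an
\emph{arbitrary} set $\calN$:
\begin{center}
  \emph{$\FO[\leq,\fin,\calN]$ has the strong Crane Beach Property\\
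  unless it is as expressive as $\FO[\arb]$.}
\end{center}
The proof shows that, in the presence of $\fin$, any one nonregular neutral
letter language is enough to define all numerical predicates.

We then examine which logics lie in between.  If the predicates may depend on
the input length, there are new ones: we give a logic with the Property that
goes beyond $\FO[\leq,\mon,\fin]$ on every infinite set of lengths
(Theorem~\ref{thm:fences}).  If they may not, there are none: each such
predicate is either definable in $\FO[\leq,\fin]$ or gives all of $\FO[\arb]$
(Theorem~\ref{thm:unvaried}).  This answers the fourth open question
of~\cite{cp}.

A general answer to the question above has been conjectured: a logic should
have the Crane Beach Property if and only if it cannot count beyond a constant.
We take this \emph{counting conjecture} in the form given in~\cite{cp}, where
it is attributed to~\cite{bilst,lee} and both directions are reported open.
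Theorem~\ref{thm:main} proves it for all logics that contain $\FO[\leq,\fin]$.
Without that hypothesis, both directions are false.  A logic can have the
Property and count up to any prescribed function that grows more slowly than
all iterated logarithms (Theorem~\ref{thm:count}); by~\cite{bilst}, no iterated
logarithm can be reached.  A logic can also lack the Property and still be
unable to count beyond a constant (Theorem~\ref{thm:nocount}).

\emph{Structure of the paper.}\quad Section~\ref{sec:prelim} fixes notation and
states the known results that we use.  The dichotomy is proved in
Section~\ref{sec:main}.  Section~\ref{sec:varied} treats predicates that depend
on the length, and Section~\ref{sec:unvaried} those that do not.  The two
counterexamples to the counting conjecture are in Section~\ref{sec:counting}.

\emph{Previous works.}\quad Finite-degree predicates originate
in~\cite{paperman}.  The closest work to ours is~\cite{cp}, from which we take
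the idea of moving all variables to a zone where every predicate has finite
degree.  Our proofs do not rely on the theorems of~\cite{cp}.  Zetzsche, Kuske,
and Lohrey~\cite{zkl}, and later Boja\'nczyk et al.~\cite{bksz}, used the
Myhill--Nerode classes of an arbitrary nonregular language as a source of
expressive power.  They have homomorphic images or set quantifiers at their
disposal; we apply the same idea with finite-degree predicates in that role.

Section~\ref{sec:varied} uses a composition argument in the style of Feferman
and Vaught~\cite{fv}.  Section~\ref{sec:counting} uses a weak form of Karp's
theorem on automaticity~\cite{karp,sb}, counting by hashing as in~\cite{dlm},
and the argument of Bondy~\cite{bondy} for separating a family by few tests.
Its nonregular language is a variant of the binary counter of~\cite{bilst}, and
its game is played coordinate by coordinate, as in~\cite{ss}.

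\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities}

We let $[n]=\{0,\ldots,n-1\}$ and $[m,n)=\{m,\ldots,n-1\}$.  Logarithms are in
base $2$, and $\log^{(d)}$ is the $d$-fold iterate of $\log$.  The words of
length at most $m$ over a finite alphabet $A$ form the set $A^{\leq m}$.  For
Ehrenfeucht--Fra\"iss\'e games we refer to~\cite{libkin}, and for ultraproducts
to~\cite{ck}.

\subsection{Numerical predicates}

Our terminology is that of~\cite{cp}.  A word of length $n$ is a structure with
universe $[n]$ and one unary predicate $\mathbf a$ for each letter $a$.  A
$k$-ary \emph{numerical predicate} is a family $P=(P_n)_n$ with
$P_n\subseteq[n]^k$.  It is \emph{unvaried} if $P_n=E\cap[n]^k$ for a fixed
$E\subseteq\bbn^k$, with which it is then identified, and \emph{varied}
otherwise.  An unvaried predicate has \emph{finite degree} if each integer
occurs in only finitely many of its tuples.  We write $\arb$ for the class of
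all numerical predicates, $\mon$ for the unary ones (varied or not), and $\fin$
for those of finite degree.  The predicate $\msb$ holds of $(x,y)$ when
$y=x-2^{\lfloor\log x\rfloor}$.  The \emph{mirror} $\mir$ is the varied
predicate that holds of $(x,y)$ when $x+y=n-1$.

A \emph{logic} is a class $\FO[\leq,\calN]$ of first-order formulas, built from
letter predicates, the order, and the members of $\calN$.  We write $\max$ for
the last position.  A logic \emph{defines} $P$ if one of its formulas without
letter predicates defines $P_n$ on $[n]$ for all $n$.  A definable predicate
may be added to a logic without changing its power.  Finitely many lengths can
always be handled with the order alone, so a formula need only be correct for
large $n$.

\subsection{Crane Beach Property and counting}

A letter $e$ is \emph{neutral} for $L\subseteq A^*$ if
$uv\in L\Leftrightarrow uev\in L$ for all $u,v$.  A logic has the \emph{Crane
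Beach Property} if every language with a neutral letter that it defines is
regular, and the \emph{strong} Property if every such language is definable in
$\FO[\leq]$.

Let $f$ be nondecreasing with $f(n)\leq n$.  A logic \emph{counts up to} $f$ if
it has a formula $\phi(c)$ such that, for every $w\in\{0,1\}^n$ and every
position $c$, we have $w\models\phi(c)$ exactly when $c\leq f(n)$ and $w$ has
$c$ letters $1$.  It \emph{counts beyond a constant} if it counts up to some
unbounded $f$.  We use the following results.

\begin{theorem}\label{thm:known}\leavevmode
  \begin{enumerate}
  \item[(a)] A regular language with a neutral letter that is definable in
    $\FO[\arb]$ is definable in $\FO[\leq]$ \textup{(see \cite{bilst}; this
    rests on \cite{ajtai,fss})}.
  \item[(b)] $\FO[\leq,+,\times]$ counts up to $\lfloor\log n\rfloor$
    \textup{(see \cite{dlm})}.
  \item[(c)] A logic with unvaried predicates that counts up to
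    $\lfloor\log^{(d)}n\rfloor$, for some $d\geq1$, lacks the Crane Beach
    Property~\textup{\cite{bilst}}.  In particular, $\FO[\arb]$ lacks it.
  \end{enumerate}
\end{theorem}

By (a), the two forms of the Property coincide for all our logics.

\section{$\FO[\leq,\fin,\calN]$ has the Crane Beach Property unless it is
  $\FO[\arb]$}\label{sec:main}

Throughout this section, $\calN$ is an arbitrary set of numerical predicates
and $\calL=\FO[\leq,\fin,\calN]$.

\begin{theorem}\label{thm:main}
  The following are equivalent:
  \begin{enumerate}
  \item $\calL$ has the strong Crane Beach Property;
  \item some language of $\FO[\arb]$ is not definable in $\calL$;
  \item $\calL$ cannot count beyond a constant;
  \item $\calL$ does not define $\mir$.
  \end{enumerate}
\end{theorem}

Finite-degree predicates give full control over any set of positions whose
minimum tends to infinity with $n$.  All that they miss is a link between those
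positions and the first few.  We show that any such link suffices, and then
that a nonregular neutral letter language provides one.

\subsection{Bridges}

\begin{fact}\label{fact:high}
  Let $g\colon\bbn\to\bbn$ tend to infinity, and let $Q$ be a numerical
  predicate with $Q_n\subseteq[g(n),n)^k$ for all $n$.  Then $\FO[\leq,\fin]$
  defines $Q$.
\end{fact}
\begin{proof}
  Let $\hat Q=\{(n-1,\vec a)\mid n\geq1,\ \vec a\in Q_n\}$.  An integer $b$ can
  occur in a tuple coming from $Q_n$ only if $b=n-1$ or $g(n)\leq b$.  This
  leaves finitely many $n$, so $\hat Q$ has finite degree.  The formula
  $\hat Q(\max,\vec x)$ defines $Q$.
\end{proof}

\begin{definition}
  Let $\beta(x,\vec y)$ be a formula without letter predicates.  A tuple
  $\vec b$ \emph{separates} $i$ and $i'$ in $[n]$ if exactly one of
  $\beta(i,\vec b)$ and $\beta(i',\vec b)$ holds in $[n]$.  We call $\beta$ a
  \emph{bridge} if for all $i\neq i'$ and all $m$, and for all sufficiently
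  large $n$, some tuple with entries in $[m,n)$ separates $i$ and $i'$ in $[n]$.
\end{definition}

For instance, $\mir(x,y)$ is a bridge, since $n-1-i$ separates $i$ from every
other position.

\begin{lemma}\label{lem:bridge}
  If $\calL$ contains a bridge, then it defines every numerical predicate.
\end{lemma}
\begin{proof}
  Let $\beta(x,\vec y)$ be a bridge.  Choose $n_1<n_2<\cdots$ with
  $n_r\geq2r$ such that, for all $n\geq n_r$, any two distinct elements of
  $[r]$ are separated in $[n]$ by a tuple with entries in $[r,n)$.  Let $g(n)$
  be the greatest $r$ with $n_r\leq n$, or $0$ if there is none.  Then $g$
  tends to infinity and $2g(n)\leq n$.

  Call a position of $[n]$ \emph{low} if it is less than $g(n)$, and
  \emph{high} otherwise.  Write $i^*=n-1-i$.  If $i$ is low, then $i^*$ is
  high.  Fact~\ref{fact:high} thus shows that the following predicates are
  definable:
  \begin{itemize}
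  \item $\high(\vec y)$: all entries of $\vec y$ are high;
  \item $T(x')$: $x'=i^*$ for some low $i$;
  \item $B(x',\vec y)$: $x'=i^*$ for some low $i$, all entries of $\vec y$ are
    high, and $\beta(i,\vec y)$ holds.
  \end{itemize}
  Let $\mu(x,x')$ be the formula
  \begin{multline*}
    \neg\high(x)\land T(x')\land{}\\
    (\forall\vec y)\big[\high(\vec y)\to
      (\beta(x,\vec y)\leftrightarrow B(x',\vec y))\big].
  \end{multline*}
  Distinct low positions are separated by a high tuple.  Hence $\mu(x,x')$
  holds exactly when $x$ is low and $x'=x^*$.

  Now let $P$ be any $k$-ary predicate and let $J\subseteq\{1,\ldots,k\}$.
  Take the tuples of $P_n$ whose low entries are exactly those indexed by $J$,
  and replace each low entry $i$ by $i^*$.  The resulting predicate $P^J$ has
  only high entries, so it is definable by Fact~\ref{fact:high}.  Finally,
  $P(\vec x)$ is equivalent to the disjunction over all $J$ of
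  \begin{multline*}
    (\exists\vec z)\Big[P^J(\vec z)\land\bigwedge_{j\in J}\mu(x_j,z_j)\\
      \land\bigwedge_{j\notin J}(\high(x_j)\land z_j=x_j)\Big].\qedhere
  \end{multline*}
\end{proof}

\subsection{Two ways to obtain a bridge}

\begin{lemma}\label{lem:nonreg}
  If $\calL$ defines a nonregular language with a neutral letter, then it
  contains a bridge.
\end{lemma}
\begin{proof}
  Let $\phi$ define such a language $L\subseteq A^*$, with neutral letter $e$.
  By the Myhill--Nerode theorem, there are words $u_0,u_1,\ldots$ whose
  residuals $\{v\mid u_iv\in L\}$ are pairwise distinct.  Let $v_0,v_1,\ldots$
  be a sequence in which every word of $A^*$ occurs infinitely often.

  For $a\in A\setminus\{e\}$, let $U_a$ be the set of pairs $(i,i+j)$ such that
  $u_i$ has an $a$ at position $j$.  Define $V_a$ in the same way from the
  words $v_i$.  Every $(i,z)\in U_a$ satisfies $i\leq z<i+|u_i|$, so $U_a$ has
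  finite degree, and so does $V_a$.

  Let $x,y$ be fresh variables.  We obtain $\beta(x,y)$ from $\phi$ by
  replacing each atom $\mathbf a(z)$, for $a\neq e$, with
  $U_a(x,z)\lor V_a(y,z)$, and each atom $\mathbf e(z)$ with the statement that
  none of these formulas holds.  Suppose that $i+|u_i|\leq b$ and $b+|v_b|<n$.
  Then $\beta(i,b)$ evaluates $\phi$ on the word of length $n$ that has $u_i$
  starting at position $i$, has $v_b$ starting at position $b$, and has $e$
  elsewhere.  As $e$ is neutral,
  \[ [n]\models\beta(i,b)\quad\Longleftrightarrow\quad u_iv_b\in L. \]

  Given $i\neq i'$ and $m$, choose $v$ such that exactly one of $u_iv$ and
  $u_{i'}v$ is in $L$.  Choose $b\geq\max(m,i+|u_i|,i'+|u_{i'}|)$ with $v_b=v$.
  Then $b$ separates $i$ and $i'$ in $[n]$ for all $n>b+|v|$.
\end{proof}

\begin{lemma}\label{lem:countbridge}
  If $\calL$ counts beyond a constant, then it contains a bridge.
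\end{lemma}
\begin{proof}
  Let $\phi(x)$ count up to an unbounded $f$.  We obtain $\beta(x,y)$ by
  replacing $\mathbf 1(z)$ with $y\leq z$ and $\mathbf 0(z)$ with $z<y$.  Then
  $\beta(i,b)$ holds in $[n]$ exactly when $i=n-b$ and $i\leq f(n)$.  If $i>i'$
  and $n$ is large, the position $n-i$ is at least $m$ and separates $i$ and
  $i'$.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We show that each of the four statements fails exactly when $\calL$ contains
  a bridge.  If it contains one, then it defines all numerical predicates by
  Lemma~\ref{lem:bridge}.  So 2) and 4) fail, and 1) and 3) fail by
  Theorem~\ref{thm:known}(c) and~(b).

  Conversely, if 1) fails, then $\calL$ defines a nonregular neutral letter
  language by Theorem~\ref{thm:known}(a), and Lemma~\ref{lem:nonreg} gives a
  bridge.  If 2) fails, then 1) fails by Theorem~\ref{thm:known}(c).  If 3)
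  fails, Lemma~\ref{lem:countbridge} gives a bridge.  If 4) fails, the formula
  that defines $\mir$ is a bridge.
\end{proof}

\begin{remark}
  The three lemmas only use substitution and first-order connectives and
  quantifiers.  They remain valid if modular or other generalized quantifiers
  are added to $\calL$.  Such a logic, too, either has the Crane Beach Property
  or defines every numerical predicate.
\end{remark}

\section{Varied predicates can be added to $\FO[\leq,\fin]$}\label{sec:varied}

Theorem~\ref{thm:main} reduces the Crane Beach Property to the undefinability
of one explicit predicate.  We give a criterion for this and apply it twice.

\subsection{Cuts}

Let $\bbm$ be the ultraproduct of the sets $[n]$, $n\geq1$, along a
nonprincipal ultrafilter.  Every numerical predicate induces a relation on
$\bbm$, and first-order definitions carry over by \L o\'s's theorem.  Each
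$i\in\bbn$ gives two elements of $\bbm$: the \emph{standard} element $i$, and
the class $i^*$ of the sequence $(n-1-i)_n$.

\begin{definition}
  A \emph{cut} is an initial segment $I$ of $\bbm$ that contains every $i$ and
  no $i^*$.  A relation on $\bbm$ \emph{splits at} $I$ if, for every partition
  of its variables into tuples $\vec x$ and $\vec y$, its restriction to
  $\vec x$ in $I$ and $\vec y$ outside $I$ is a finite union of
  \emph{rectangles}.  A rectangle is a set $S\times T$, where $S$ is any set of
  values for $\vec x$ and $T$ is any set of values for $\vec y$.
\end{definition}

A relation splits at $I$ if it is unary, or if none of its tuples meets both
$I$ and its complement.  The order and equality split at every cut.

\begin{fact}\label{fact:split}
  If all predicates of a formula split at $I$, then so does the relation that
  it defines on $\bbm$.
\end{fact}
\begin{proof}
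  Finite unions of rectangles are closed under Boolean operations and under
  adding or identifying variables.  An existential quantifier is the
  disjunction of one ranging over $I$ and one ranging over $\bbm\setminus I$,
  and a projection of a rectangle is a rectangle.
\end{proof}

\begin{proposition}\label{prop:cut}
  Suppose that for every finite $\mathcal F\subseteq\fin\cup\calN$ there are an
  ultraproduct $\bbm$ and a cut at which all members of $\mathcal F$ split.
  Then $\FO[\leq,\fin,\calN]$ has the strong Crane Beach Property.
\end{proposition}
\begin{proof}
  Otherwise, by Theorem~\ref{thm:main}, $\mir$ is defined from the order and
  some finite $\mathcal F$.  By Fact~\ref{fact:split}, it splits at some cut.
  But $\mir(i,j^*)$ holds only for $i=j$.  So a rectangle included in $\mir$
  contains at most one of the infinitely many pairs $(i,i^*)$, a contradiction.
\end{proof}

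The standard elements form a cut $\bbn$ in every $\bbm$.  A tuple of a
finite-degree predicate that has a standard entry has only standard entries.
Hence all members of $\mon\cup\fin$ split at $\bbn$, and we recover:

\begin{corollary}[\cite{cp}]\label{cor:cp}
  $\FO[\leq,\fin]$ and $\FO[\leq,\mon,\fin]$ have the strong Crane Beach
  Property.
\end{corollary}

\subsection{A larger logic}

A nonempty finite set $C\subseteq\bbn$ is a \emph{Schreier set} if
$|C|\leq\min C$.  Fix sets $C_n\subseteq[n]$, each empty or Schreier, such that
every Schreier set is equal to some $C_n$.  We call the elements of $C_n$
\emph{fences}.  They divide $[n]$ into intervals called \emph{fields}, each
fence being the first position of a new field.  Let $\loc$ be the class of all
predicates $P$ such that every tuple of $P_n$ lies within one field or two
adjacent fields.

\begin{theorem}\label{thm:fences}
  $\FO[\leq,\mon,\fin,\loc]$ has the strong Crane Beach Property.  Moreover,
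  some predicate of $\loc$ is not definable in $\FO[\leq,\mon,\fin]$ on any
  infinite set of lengths.
\end{theorem}
\begin{proof}
  Let $\mathcal F$ be a finite subset of $\mon\cup\fin\cup\loc$.  Choose
  $G\colon\bbn\to\bbn$ with $G(a)>a$ such that, in each finite-degree member of
  $\mathcal F$, a tuple with an entry at most $a$ has all its entries below
  $G(a)$.  For $j\geq1$, let $n_j$ be a length whose fences are the $j$ numbers
  $j,G(j),\ldots,G^{j-1}(j)$.  Build $\bbm$ from a nonprincipal ultrafilter
  containing $\{n_j\mid j\geq1\}$.

  Let $c_1<c_2<\cdots$ be the first fences of $\bbm$, indexed by the positive
  integers, and let $I$ be the set of elements below some $c_t$.  The fence
  $c_1$ is nonstandard, and infinitely many fences follow each $c_t$, so $I$ is
  a cut.  Consider a tuple of a member of $\mathcal F$ that belongs to
  $\fin\cup\loc$.  If it has an entry below $c_t$, then all its entries are
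  below $c_{t+1}$.  Thus all members of $\mathcal F$ split at $I$, and
  Proposition~\ref{prop:cut} applies.

  For the second claim, let $\rho\in\loc$ reflect each field: $\rho(x,y)$ holds
  if $x$ and $y$ lie in the same field $\{a,\ldots,b\}$ and $x+y=a+b$.  Given an
  infinite set of lengths, build $\bbm$ from a nonprincipal ultrafilter
  containing it.  If $\bbm$ has a standard fence, then it has finitely many
  fences, by the Schreier condition.  So in all cases some field of $\bbm$ has
  a standard first element $a$ and a nonstandard last element $b$.  For
  $i,j\in\bbn$, the element $b-j$ is nonstandard, and $\rho(a+i,b-j)$ holds
  exactly when $i=j$.  Hence $\rho$ does not split at $\bbn$.  By
  Fact~\ref{fact:split}, every relation defined by a formula of
  $\FO[\leq,\mon,\fin]$ does.
\end{proof}

\section{Unvaried predicates cannot be added to
  $\FO[\leq,\fin]$}\label{sec:unvaried}

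Call an unvaried predicate \emph{basic} if it is defined over $\bbn$ by a
quantifier-free formula using the order and finite-degree predicates.  The same
formula then defines it on every $[n]$.

\begin{theorem}\label{thm:unvaried}
  Let $P$ be an unvaried predicate.  Either $P$ is basic, or
  $\FO[\leq,\fin,P]$ defines every numerical predicate.
\end{theorem}

The two cases are told apart by a simple invariant.

\begin{definition}
  Partition the variables of $P$ into two nonempty tuples $(\vec x;\vec y)$.
  The \emph{row} of $\vec b$ is the set $\{\vec a\mid P(\vec a,\vec b)\}$.  A
  \emph{limit} of $P$ for this partition is a pointwise limit of the rows of
  tuples $\vec b_0,\vec b_1,\ldots$ whose least entries tend to infinity.  We
  call $P$ \emph{narrow} if it has finitely many limits for each partition.
\end{definition}

By compactness, every sequence of rows has a pointwise convergent subsequence.

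\begin{lemma}\label{lem:wide}
  If $P$ is not narrow, then $\FO[\leq,\fin,P]$ contains a bridge.
\end{lemma}
\begin{proof}
  Fix a partition with infinitely many limits.  Call two values of $\vec x$
  equivalent if they belong to the same limits.  Every limit is a union of
  classes, so there are pairwise inequivalent tuples
  $\vec a_0,\vec a_1,\ldots$\,  Passing to a subsequence, we may assume that
  each coordinate of $\vec a_i$ is a constant or an injective function of $i$.
  Constants are definable from the order, and the graph of an injective
  function has finite degree.  We can therefore write the formula
  \[ \beta(z,\vec y)\equiv
     (\exists\vec x)[\vec x=\vec a_z\land P(\vec x,\vec y)]. \]

  Given $i\neq i'$ and $m$, some limit contains exactly one of $\vec a_i$ and
  $\vec a_{i'}$.  So does the row of some tuple $\vec b$ with entries at least
  $m$.  This tuple separates $i$ and $i'$ in $[n]$ for all large $n$.
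\end{proof}

\begin{lemma}\label{lem:narrow}
  If $P$ is narrow, then it is basic.
\end{lemma}
\begin{proof}
  We use induction on the arity $k$.  An unvaried unary predicate has finite
  degree, so let $k\geq2$.  Fix a partition $(\vec x;\vec y)$, with limits
  $S_1,\ldots,S_r$.

  \emph{Step 1: each $S_t$ is basic.}  Let $S$ be a limit of $S_t$ for a
  partition $(\vec x';\vec x'')$, obtained from the rows of tuples
  $\vec a''_j$.  Choose $\vec b_j$ with entries at least $j$ whose row agrees
  with $S_t$ on all tuples bounded by the maximum of $j$ and the entries of
  $\vec a''_j$.  The tuples $(\vec a''_j,\vec b_j)$ show that $S$ is a limit of
  $P$ for $(\vec x';\vec x''\vec y)$.  Thus $S_t$ is narrow, and it is basic by
  induction.

  \emph{Step 2: each section $P_{\vec a}=\{\vec b\mid P(\vec a,\vec b)\}$ is
  basic.}  Let $S$ be a limit of $P_{\vec a}$ for a partition
  $(\vec y';\vec y'')$, obtained from the rows of tuples $\vec b''_j$.  Along a
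  subsequence, the rows of the $\vec b''_j$ in $P$ converge to a limit of $P$
  for $(\vec x\vec y';\vec y'')$, and $S$ is the section of that limit at
  $\vec a$.  Thus $P_{\vec a}$ is narrow, and it is basic by induction.

  \emph{Step 3: tuples with a gap.}  Choose $m_0$ such that the $S_t$ are
  pairwise distinct on tuples bounded by $m_0$.  Let $T_t$ be the set of
  $\vec b$ whose row agrees with $S_t$ on those tuples.  It is a Boolean
  combination of finitely many sections, hence basic.

  For each $a$ there is $G(a)>a$ such that, if all entries of $\vec b$ are at
  least $G(a)$, the row of $\vec b$ agrees with some $S_t$ on all tuples
  bounded by $\max(a,m_0)$.  Otherwise, compactness would give a limit
  different from all the $S_t$.  We take $G$ nondecreasing and valid for all
  partitions at once.  Say that $(\vec a,\vec b)$ \emph{has a gap} if
  $\min\vec b\geq G(\max\vec a)$.  In that case,
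  \[ P(\vec a,\vec b)\quad\Longleftrightarrow\quad
     \bigvee_t\big(S_t(\vec a)\land T_t(\vec b)\big). \]
  Having a gap is a basic condition, because the relation $x\leq y<G(x)$ has
  finite degree.

  \emph{Step 4: the other tuples.}  Suppose that a tuple has no gap for any
  partition, and sort its entries as $z_1\leq\cdots\leq z_k$.  Then
  $z_{j+1}<G(z_j)$ for all $j$, so $z_k\leq G^{k-1}(z_1)$.  The restriction of
  $P$ to these tuples thus has finite degree.  The predicate $P$ is the union
  of this restriction and of the basic predicates given by Step~3, one for each
  partition.
\end{proof}

Theorem~\ref{thm:unvaried} follows from Lemmas~\ref{lem:bridge},
\ref{lem:wide}, and~\ref{lem:narrow}.  Together with Corollary~\ref{cor:cp}, it
gives:

\begin{corollary}
  For a set $\calN$ of unvaried predicates, $\FO[\leq,\fin,\calN]$ has the
  Crane Beach Property if and only if all members of $\calN$ are basic.  In
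  particular, $\FO[\leq,\fin]$ is maximal among the logics with unvaried
  predicates that have the Property.
\end{corollary}

\begin{remark}
  The predicate $\msb$ is not narrow, since it relates $2^j+a$ to $a$ for all
  large $j$, so that every singleton is a limit.  The equality
  $\FO[\leq,\msb,\fin]=\FO[\arb]$ of~\cite{cp} is thus a special case.
\end{remark}

\section{On counting}\label{sec:counting}

The equivalence of 1) and 3) in Theorem~\ref{thm:main} is the counting
conjecture for the logics that contain $\FO[\leq,\fin]$.  We now show that
neither implication holds in general.  Both counterexamples use finitely many
unvaried predicates.

\subsection{A logic that counts and has the Crane Beach Property}

Call $f\colon\bbn\to\bbn$ \emph{slow} if for every $d$ we have
$f(n)\leq\log^{(d)}n$ for all large $n$.  An unbounded example is $\log^*n$.
Sums and products of slow functions are slow, and if $f$ is slow then so are
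$2^{f(n)}$ and $f(4^n)$.

\begin{theorem}\label{thm:count}
  Let $f$ be slow and nondecreasing, with $f(n)\leq n$.  There is an unvaried
  predicate $R$ such that $\FO[\leq,R]$ counts up to $f$ and has the strong
  Crane Beach Property.
\end{theorem}

We first prove the Property for a whole class of predicates, defined by
one-way communication.  Write each $x\in[4^b]$ as $x^-+2^bx^+$, with
$x^-,x^+\in[2^b]$.  Alice knows the lower halves of the entries of a tuple, and
Bob knows the upper halves.  Alice sends a single message, after which Bob must
say whether the tuple is in $P_{4^b}$.  Let $w_P(b)$ be the least number of
distinct messages that suffices.  We let $\slow$ be the class of predicates $P$
for which $w_P$ is slow.  It contains the order, for which $w_{\leq}(b)\leq2$.

Given $L\subseteq A^*$, write $u\sim_m u'$ if
$uv\in L\Leftrightarrow u'v\in L$ for all $v\in A^{\leq m}$.  Let $\nu(m)$ be
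the number of classes of $\sim_m$ that meet $A^{\leq m}$.  The next lemma is a
weak form of Karp's theorem~\cite{karp,sb}; we include a proof.

\begin{lemma}\label{lem:karp}
  If $\nu(m)=o(\sqrt m)$, then $L$ is regular.
\end{lemma}
\begin{proof}
  The function $\nu$ is nondecreasing.  For large $m$ we have $\nu(2m)<m$, so
  $\nu(a)=\nu(a+1)$ for some $a\in[m,2m)$.  This equality means that $\sim_a$
  and $\sim_{a+1}$ coincide on $A^{\leq a}$, and that every word of
  $A^{\leq a+1}$ is $\sim_{a+1}$-equivalent to a word of $A^{\leq a}$.

  Define an automaton $\mathcal D_m$ whose states are the $\sim_a$-classes
  $\langle u\rangle$ with $u\in A^{\leq a}$.  It starts in the class of the
  empty word, accepts in the classes included in $L$, and moves from
  $\langle u\rangle$ to $\langle u\sigma\rangle$ on reading $\sigma$.  By the
  two properties above, this transition does not depend on the choice of
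  $u\in A^{\leq a}$, and it leads to a state.  So $\mathcal D_m$ is
  deterministic, has at most $\nu(2m)$ states, and agrees with $L$ on
  $A^{\leq m}$.

  For large $m$, the product of $\mathcal D_m$ and $\mathcal D_{m+1}$ has at
  most $\nu(2m+2)^2\leq m$ states.  If their languages differed, they would
  differ on a word of $A^{\leq m}$, which is not the case.  Hence the
  $\mathcal D_m$ eventually all accept the same language, and this language is
  $L$.
\end{proof}

\begin{proposition}\label{prop:slow}
  $\FO[\leq,\slow]$ has the strong Crane Beach Property.
\end{proposition}
\begin{proof}
  Let $\phi$ define $L\subseteq A^*$, with neutral letter $e$.  Given $m\geq1$,
  let $b$ be least with $2^b>m$; note that $b\leq m$.  For
  $u,v\in A^{\leq m}$, let $W(u,v)$ be the word of length $4^b$ that has $u$ at
  positions $0,\ldots,|u|-1$, has $v$ at positions
  $2^b,2\cdot2^b,\ldots,|v|\cdot2^b$, and has $e$ elsewhere.  It is in $L$
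  exactly when $uv$ is.

  For a subformula $\psi(\vec x)$ of $\phi$, give $u$ and the lower halves of
  $\vec x$ to Alice, and give $v$ and the upper halves to Bob.  Let $w_\psi(m)$
  be the least number of messages that lets Bob decide whether
  $W(u,v)\models\psi(\vec x)$.  We show by induction that $w_\psi$ is slow.
  \begin{itemize}
  \item An atom with a numerical predicate $P$ needs at most $w_P(b)$ messages,
    which is slow as a function of $m$.
  \item For an atom $\mathbf a(x)$, Alice says whether $x^-=0$ and sends the
    letter of $u$ at position $x^-$, or $e$ if there is none.  This takes at
    most $2|A|$ messages.
  \item We have $w_{\neg\psi}=w_\psi$ and
    $w_{\psi\land\chi}\leq w_\psi w_\chi$.
  \item For $(\exists z)\psi$, Alice sends the set of messages that she would
    send for $\psi$ as $z^-$ ranges over $[2^b]$.  Bob tries each of them with
    each $z^+$.  Thus $w_{(\exists z)\psi}\leq2^{w_\psi}$.
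  \end{itemize}
  Two words of $A^{\leq m}$ that produce the same message for $\phi$ are
  $\sim_m$-equivalent.  So $\nu\leq w_\phi$ is slow, and $L$ is regular by
  Lemma~\ref{lem:karp}.  Theorem~\ref{thm:known}(a) concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
  For $x,\mu\in\bbn$, let $x|\mu$ be the number written by those binary digits
  of $x$ that lie where $\mu$ has a $1$.  Given $(t,p,p',z,x,i)$, put
  $s=f(t+1)$ and let $\mu$ be the bitwise OR of $p$ and $p'$.  The tuple is in
  $R$ if:
  \begin{itemize}
  \item $i<s$, $z<2^{s^2}$, and $\mu$ has at most $s$ ones; and
  \item $x|\mu$ is the digit of index $i$ of $z$ in base $2^s$.
  \end{itemize}

  \emph{The logic counts up to $f$.}  Let $D$ be the set of positions labeled
  $1$.  The formula $\phi(c)$ says that there are $p,p',z$ such that
  $R(\max,p,p',z,x,i)$, restricted to $(x,i)\in D\times[c]$, is a bijection
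  between $D$ and $[c]$.  If it holds, then $|D|=c$, and $c\leq f(n)$ because
  $R$ requires $i<s$.

  Conversely, let $|D|=c\leq s=f(n)$.  We may assume that $n\geq2$ and
  $2^{s^2}\leq n$.  Start from $\mu=0$.  While two elements of $D$ have the same
  image under $x\mapsto x|\mu$, add to $\mu$ a bit at which they differ.  Each
  step increases the number of images, so we end with an injective map and at
  most $s$ ones.  All the bits used have index at most
  $\ell=\lfloor\log(n-1)\rfloor$.  Hence $\mu$ is the OR of some $p<2^\ell$ and
  some $p'\in\{0,2^\ell\}$, both in $[n]$.  Let $z$ have the $c$ images as its
  digits of index $0,\ldots,c-1$, and no other nonzero digit.  Then
  $z<2^{s^2}\leq n$, and $p,p',z$ witness $\phi(c)$.

  \emph{The predicate $R$ is in $\slow$.}  Fix $b$ and let $S=f(4^b)$, so that
  $s\leq S$.  For $1\leq j\leq S$, let $\theta_j\in[4^b]$ be least with
  $f(\theta_j+1)\geq j$.  Alice sends three pieces of information.
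  \begin{itemize}
  \item For each $j$, whether $t^-\geq\theta_j^-$.  Bob can then compare $t$
    with each $\theta_j$, and so he learns $s$.
  \item The numbers $\min(z^-,2^{S^2})$ and $\min(i^-,S)$.  Bob learns $z$ and
    $i$, or learns that one of them is too large.
  \item The string of digits of $x^-$ selected by $\mu^-$, or a special symbol
    if it is longer than $S$.  Bob learns $x|\mu$ and the number of ones of
    $\mu$, or learns that $\mu$ has too many ones.
  \end{itemize}
  Bob can now evaluate $R$.  Therefore
  \[ w_R(b)\leq2^S\,(2^{S^2}+1)\,(S+1)\,2^{S+1}, \]
  which is slow in $b$.  Proposition~\ref{prop:slow} concludes the proof.
\end{proof}

\begin{remark}
  By Theorem~\ref{thm:known}(c), the conclusion of Theorem~\ref{thm:count} is
  false for every $f(n)=\lfloor\log^{(d)}n\rfloor$.  For $f=\log^*$, we thus
  obtain a logic that counts beyond a constant but not up to $\log n$.  The
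  existence of such a logic was also left open in~\cite{cp}.
\end{remark}

\subsection{A logic that cannot count and lacks the Crane Beach Property}

To count beyond a constant, a logic must eventually measure every fixed set of
positions, once the word is long enough.  To check a counter that is written
from left to right, it need only measure sets that are small compared with the
positions where they occur.  We build predicates that allow the second task but
not the first.

Divide $\bbn$ into consecutive intervals $Y_1<X_1<Y_2<X_2<\cdots$ with
$|Y_j|=|X_j|=2^{j^2}$.  Identify $Y_j$, in any way, with the set of $j\times j$
Boolean matrices.  Identify $X_j$ with the set of tuples $[2^j]^j$, listed by
increasing greatest entry, with ties broken lexicographically.  Let
$y_0<y_1<\cdots$ enumerate $Y=\bigcup_jY_j$.  For $p,x\in X_j$, let
$h_p(x)\in Y_j$ be the matrix whose entry $(a,b)$ is $1$ exactly when
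$x_a\leq p_b$.  Our predicates are
\begin{align*}
  \add&=\{(y_a,y_b,y_{a+b})\mid a,b\in\bbn\},\\
  \mul&=\{(y_a,y_b,y_{ab})\mid a,b\in\bbn\},\\
  H&=\{(p,x,h_p(x))\mid j\geq1\text{ and }p,x\in X_j\}.
\end{align*}

\begin{theorem}\label{thm:nocount}
  $\FO[\leq,\add,\mul,H]$ lacks the Crane Beach Property and cannot count
  beyond a constant.
\end{theorem}

The two assertions are Propositions~\ref{prop:lang} and~\ref{prop:game} below.
Note that $\add(0,x,x)$ defines $Y$.  With the order, we can then say that two
positions lie in the same interval $X_j$.

\begin{fact}\label{fact:hash}
  If $D\subseteq X_j$ and $1\leq|D|\leq j+1$, then $h_p$ is injective on $D$
  for some $p\in X_j$ with $p\leq\max D$.
\end{fact}
\begin{proof}
  If $|D|=1$, take $p\in D$.  Otherwise, let $m\geq1$ be the greatest entry of
  a tuple of $D$.  We build a list of thresholds.  The \emph{pattern} of
  $x\in D$ records which entries of $x$ are at most which thresholds.  While
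  two distinct $x,x'\in D$ have the same pattern, choose $a$ with
  $x_a\neq x'_a$ and add the threshold $\min(x_a,x'_a)$, which is less than
  $m$.  Each step increases the number of patterns, so there are at most $j$
  steps.  Let $p$ list the thresholds, padded with zeros.  Then $h_p$ is
  injective on $D$.  All entries of $p$ are less than $m$, so $p$ precedes some
  element of $D$.
\end{proof}

\begin{fact}\label{fact:size}
  For each formula $\delta(x)$, possibly with parameters and letter predicates,
  there is a formula $\size_\delta(c)$ with the following properties.  Let $D$
  be the set defined by $\delta$ in a word of length $n$.
  \begin{enumerate}
  \item If $\size_\delta(c)$ holds, then $c=y_{|D|}$.
  \item If $|D|\leq\log(n/2)$ and $|D\cap X_j|\leq j+1$ for all $j$, then
    $y_{|D|}\in[n]$ and $\size_\delta(y_{|D|})$ holds.
  \end{enumerate}
\end{fact}
\begin{proof}
  Let $m=|Y\cap[n]|$.  Each $X_j$ follows an interval $Y_j$ of the same size,
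  so $m\geq n/2$.  With $\leq$, $\add$, and $\mul$, the set $Y\cap[n]$ is
  isomorphic to $([m],\leq,+,\times)$.  By Theorem~\ref{thm:known}(b), for any
  definable $E\subseteq Y\cap[n]$ we can express that $|E|\leq\log m$ and
  $c=y_{|E|}$.

  The formula $\size_\delta(c)$ first says that every $X_j$ that meets $D$
  contains a position $p$ with $h_p$ injective on $D\cap X_j$.  Let $p_j$ be
  the least such position, and let
  \[ E=\bigcup_jh_{p_j}(D\cap X_j). \]
  This is a definable subset of $Y\cap[n]$, and $|E|=|D\setminus Y|$.  The
  formula then counts $E$ and $D\cap Y$ as above, and says that $c$ is the sum
  of the two results under $\add$.  Item 1) is clear, and item 2) follows from
  Fact~\ref{fact:hash} and $m\geq n/2$.
\end{proof}

\begin{proposition}\label{prop:lang}
  $\FO[\leq,\add,\mul,H]$ defines a nonregular language with a neutral letter.
\end{proposition}
\begin{proof}
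  We code a square Boolean matrix by writing its rows, each followed by
  $\diamond$, and then a final $\#$.  Let $M_1,M_2,\ldots$ list all $s\times s$
  Boolean matrices, $s\geq1$, by increasing $s$.  For a given $s$, order them
  by the binary number obtained by reading the entries row by row.  Let $K$ be
  the set of words over $\{0,1,\diamond,\#,e\}$ which, once all letters $e$ are
  erased, are the concatenation of the codes of $M_1,\ldots,M_t$ for some
  $t\geq1$.  The letter $e$ is neutral for $K$.  The lengths of the $e$-free
  words of $K$ form an infinite set with unbounded gaps, so $K$ is not regular.

  In describing the sentence, we ignore the letters $e$.  Membership in
  $((\{0,1\}^+\diamond)^+\#)^+$ is expressible with the order.  In such a word,
  the letters $\#$ delimit \emph{arrays}, and the letters $\diamond$ delimit
  \emph{rows}.  We use four kinds of numbers:
  \begin{itemize}
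  \item the \emph{height} of an array, that is, its number of $\diamond$;
  \item the \emph{length} of a row, that is, its number of bits;
  \item for a bit, the number of earlier $\diamond$ in its array;
  \item for a bit, the number of earlier bits in its row.
  \end{itemize}
  The last two are the \emph{coordinates} of the bit.  Each of these numbers is
  the size of a subset of one array, defined by a formula $\delta$ with one
  parameter.  The sentence makes the following assertions.
  \begin{enumerate}
  \item The word has the above form, and its first array is $0{\diamond}\#$.
  \item For each of the sets just described, $\size_\delta(c)$ holds for some
    $c$.
  \item In each array, the length of every row equals the height.
  \item Any two consecutive arrays $M,M'$ satisfy one of the following:
    \begin{itemize}
    \item $M$ has no $0$, $M'$ has no $1$, and the height of $M'$ is that of
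      $M$ plus one;
    \item they have the same height, $M$ has a $0$, and a bit of $M$ differs
      from the bit of $M'$ with the same coordinates exactly when it is at or
      after the last $0$ of $M$.
    \end{itemize}
  \end{enumerate}
  Assertions 3) and 4) are written using the values $c$ given by 2).  These
  values are correct by Fact~\ref{fact:size}.1, so every model of the sentence
  is in $K$.

  Conversely, take a word of $K$ of length $n\geq16$.  Only assertion 2) needs
  to be checked.  Let $D$ be one of the sets, lying in the code of an
  $s\times s$ matrix, so that $|D|\leq s$.  If $s\geq2$, this code comes after
  those of the $2^{(s-1)^2}$ matrices of size $s-1$.  Its positions are
  therefore at least $2^{(s-1)^2}$.  The positions of $X_j$ are less than
  \[ 2\sum_{i=1}^{j}2^{i^2}<2^{j^2+2}<2^{(j+1)^2}. \]
  So if $D$ meets $X_j$, then $s\leq j+1$.  Moreover
  $s\leq1+\sqrt{\log n}\leq\log(n/2)$, as $n\geq16$.  Both bounds also hold for
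  $s=1$.  Thus Fact~\ref{fact:size}.2 applies.  Words of length less than $16$
  are handled with the order alone.
\end{proof}

For the lower bound, call two integer lists $\vec\alpha,\vec\alpha'$ of the
same length \emph{$r$-close}, where $r\geq1$, if for all $a,b$ the differences
$\alpha_a-\alpha_b$ and $\alpha'_a-\alpha'_b$ are equal, or both at least $r$,
or both at most $-r$.  Close lists have the same order type.

\begin{fact}\label{fact:close}
  Let $\vec\alpha,\vec\alpha'$ be $(j+1)r$-close lists over $[2^j]$ that both
  begin with $0,2^j-1$.  For every $x\in[2^j]^j$, there is $x'\in[2^j]^j$ such
  that $\vec\alpha x$ and $\vec\alpha'x'$ are $r$-close.
\end{fact}
\begin{proof}
  An entry of $x$ that occurs in $\vec\alpha$ is matched with the corresponding
  entry of $\vec\alpha'$.  Now consider a gap between two consecutive values of
  $\vec\alpha$.  If the corresponding gap of $\vec\alpha'$ has the same length,
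  translate the entries of $x$ that fall in it.

  Otherwise, both gaps have length at least $(j+1)r$.  The entries of $x$
  divide the first gap into at most $j+1$ pieces, one of which has length at
  least $r$.  Shorten every piece longer than $r$ to length $r$, so that the
  total is at most $(j+1)r$.  Then lengthen one piece of length $r$ until the
  total is the length of the second gap, and place the entries of $x'$
  accordingly.

  In all cases, corresponding pieces have equal lengths or both have length at
  least $r$.  The same then holds for sums of consecutive pieces.
\end{proof}

\begin{proposition}\label{prop:game}
  $\FO[\leq,\add,\mul,H]$ cannot count beyond a constant.
\end{proposition}
\begin{proof}
  Suppose that $\phi(c)$, of quantifier rank $q$, counts up to an unbounded
  $f$.  Choose $j$ such that $a=2^{j-1}$ satisfies $a-2\geq(j+1)^q$.  Then
  choose $n$ with $X_j\subseteq[n]$ and $f(n)\geq a$.  For $t\in\{a,a+1\}$, let
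  $w_t\in\{0,1\}^n$ have its letters $1$ exactly at the positions
  $(i,\ldots,i)\in X_j$ with $i<t$.  Then $w_a\models\phi(a)$ and
  $w_{a+1}\not\models\phi(a)$.  The position $a$ lies before $X_j$, since
  $a<|Y_j|$.

  We show that Duplicator wins the $q$-round game on $(w_a,a)$ and
  $(w_{a+1},a)$, which is a contradiction.  She copies every move made outside
  $X_j$, and answers moves in $X_j$ within $X_j$.  On the side of $w_t$, she
  keeps a list consisting of $0,2^j-1,t$ followed by the entries of all tuples
  played in $X_j$.  At the start, the two lists are $(a-2)$-close.  By
  Fact~\ref{fact:close}, she can ensure that they are $(j+1)^{q-i}$-close after
  $i$ rounds.  At the end, they thus have the same order type.

  This order type determines the order between the chosen positions of $X_j$,
  their letters, and the matrix $h_p(x)$ for any two of them.  Any tuple of $H$
  that meets $X_j$ has its first two entries in $X_j$ and its third in $Y_j$,
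  where moves are copied.  No tuple of $\add$ or $\mul$ meets $X_j$.  Finally,
  $X_j$ is an interval, and both words have only letters $0$ outside it.  Hence
  all atomic formulas are preserved.
\end{proof}

\section{Conclusion}

Among the logics that contain $\FO[\leq,\fin]$, only $\FO[\arb]$ lacks the
Crane Beach Property, and only $\FO[\arb]$ counts beyond a constant.  Without
the finite-degree predicates, neither of these two features implies the other.
The following problems are not settled here.
\begin{itemize}
\item We have no characterization of the Property for logics that do not
  contain $\FO[\leq,\fin]$.  Theorems~\ref{thm:count} and~\ref{thm:nocount}
  suggest that one would have to account both for how far a logic counts and
  for the positions at which it does so.
\item Theorems~\ref{thm:count} and~\ref{thm:known}(c) do not cover the
  functions that oscillate between slow growth and an iterated logarithm.  For
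  which of them is counting compatible with the Property?
\item As in~\cite{cp}, the step from the Property to its strong form uses
  $\textsc{Parity}\notin\mathrm{AC}^0$.  Can the strong form in
  Theorem~\ref{thm:main} be obtained without this lower bound?
\end{itemize}

\end{document}
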